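\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Oh}{\mathcal O}
\newcommand{\ve}{\varepsilon}
\newcommand{\arccot}{\operatorname{arccot}}

\title{Saturation and rates of convergence in marginal deposition models with mobile clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long time behaviour of Smoluchowski's coagulation system with a constant
source for the kernels $i^aj^{a-1}+i^{a-1}j^a$, $0\le a\le\frac12$, and for the Brownian kernel
of ideal polymer chains. These kernels lie on the borderline where stationary solutions cease
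to exist. We prove that every concentration nevertheless converges, that at unit mass flux the
moment of order $a$ tends to $2$, and that exactly half of this moment escapes to infinite
sizes. The case $a=0$ models submonolayer deposition with terrace diffusion. There we show that
the island density is $2-\pi^2/\log^2t+\Oh(\log^{-3}t)$, which disproves the prediction of
Krapivsky, Mendes and Redner that it diverges. For this model we also prove convergence to a
similarity profile and find the exact order of the error, which is set by the initial condition
when its tail is heavier than $\log^{-2}k$. The proof separates a bulk quantity from a
triangular system driven by it. The bulk is controlled by a comparison principle and by the slow
passage near a degenerate equilibrium, and its expansion is then inserted in a variation of
constants formula.
\end{abstract}

\section{Introduction}\label{sec:intro}

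Atoms falling at a steady rate on a substrate wander over it and gather into islands, and the
islands themselves may move and merge. In the mean-field description, the concentrations
$c_k=c_k(t)$ of clusters of $k$ atoms obey
\begin{equation}\label{system}
\dot c_k=\alpha_k+\frac12\sum_{i+j=k}K_{ij}c_ic_j-c_k\sum_{j\ge1}K_{kj}c_j,\qquad k\ge1 .
\end{equation}
Here $K_{ij}$ is the coagulation kernel and $\alpha_k\ge0$ is the deposition rate of
$k$-clusters. We assume throughout that
\[
\sum_kk\alpha_k=1,\qquad m_2:=\sum_kk^2\alpha_k<\infty ,
\]
the main example being monomer deposition, $\alpha_k=\delta_{k1}$. A mass flux $J$ is reduced to
$1$ by writing $c_k(t)=\sqrt J\,\hat c_k(\sqrt J\,t)$.

When only monomers move, the dynamics is well understood. Convergence to a similarity profile
was proved in \cite{crw,costin}. Da Costa, Pinto and Sasportes \cite{cps} found the rate of this
convergence and showed that it records the tail of the initial condition.

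Much less is known when all clusters move. For kernels comparable to $i^aj^b+i^bj^a$ and
compactly supported sources, stationary solutions exist if and only if $|a-b|<1$ \cite{flnv}.
This paper concerns the marginal case $|a-b|=1$, and specifically the kernels
\begin{equation}\label{kernel}
K_{ij}=i^aj^{a-1}+i^{a-1}j^a+\kappa,\qquad 0\le a\le\tfrac12,\quad \kappa\ge0,\quad
\kappa=0\text{ unless }a=\tfrac12 .
\end{equation}

Both ends of this family come from physics. For $a=0$ we have $K_{ij}=1/i+1/j$, which describes
islands moving by terrace diffusion. Krapivsky, Mendes and Redner \cite{kmr98,kmr99} predicted,
by a quasi-static approximation, that each $c_k(t)$ tends to zero and that the island density
$N(t):=\sum_kc_k(t)$ diverges:
\begin{equation}\label{kmr}
N(t)\sim\sqrt{\log t/\log\log t}.
\end{equation}
For $a=\frac12$ and $\kappa=2$ we have the Brownian kernel of ideal polymer chains. Krapivsky and
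Connaughton \cite{kc} conjectured, with numerical support, that the concentrations converge and
that $\sum_k\sqrt k\,c_k(t)$ has a finite limit.

The closest mathematical work is that of Cristian, Ferreira, Franco and Vel\'azquez \cite{cffv},
for continuous sizes. They study the existence of self-similar solutions of an approximate
equation for the large clusters. In the marginal case they also argue formally that the small
clusters approach a solution of the stationary equation with an added sink, whose discrete form is
\begin{equation}\label{sink}
0=\alpha_k+\frac12\sum_{i+j=k}K_{ij}c^*_ic^*_j-c^*_k\sum_{j\ge1}K_{kj}c^*_j-k^{a-1}c_k^* .
\end{equation}
We know of no earlier proof of convergence for solutions of \eqref{system} with a marginal kernel.

Our first theorem confirms the conjecture of \cite{kc}, confirms the prediction \eqref{sink} for
the kernels \eqref{kernel}, and disproves \eqref{kmr}. Solutions are non-negative, and have
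$N(0)<\infty$ if $a=0$ and finite mass if $a>0$ (see Section~\ref{sec:prelim}).

\begin{theorem}\label{teo:limit}
For each kernel \eqref{kernel} there is a non-negative solution $(c_k^*)$ of \eqref{sink}, with
$\sum_kk^ac_k^*=1$, such that every solution of \eqref{system} satisfies
\[
\lim_{t\to\infty}c_k(t)=c_k^*\quad(k\ge1),\qquad\qquad \lim_{t\to\infty}\sum_kk^ac_k(t)=2 .
\]
\end{theorem}

For terrace diffusion we obtain sharp rates. Put $\bar\alpha:=\sum_k\alpha_k$ and define
functions $C_k(n)$, $n>0$, by the recursion
\begin{equation}\label{recursion}
\Bigl(\frac nk+\frac{\bar\alpha}n\Bigr)C_k(n)=\alpha_k+\sum_{i+j=k}\frac{C_i(n)C_j(n)}i .
\end{equation}

\begin{theorem}\label{teo:rates}
Let $a=0$, let $(c_k)$ be any solution of \eqref{system}, and write $L=\log t$. As $t\to\infty$,
\begin{align}
N(t)&=2-\frac{\pi^2}{L^2}+\Oh(L^{-3}),\label{Nrate}\\
c_k(t)&=C_k\Bigl(2-\frac{\pi^2}{L^2}\Bigr)+\Oh(L^{-3})\qquad\text{for each fixed }k.\label{ckrate}
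\end{align}
Moreover, uniformly over real $k$ with $d:=\min\{\log k,\log(t/k)\}\ge2$,
\begin{equation}\label{cot}
\sum_{j\le k}c_j(t)=1-\frac\pi L\cot\Bigl(\frac{\pi\log k}L\Bigr)+\Oh\Bigl(\frac{\log d}{d^2}\Bigr).
\end{equation}
\end{theorem}

The other half of the island density sits at sizes of order $t$. Its distribution is described
by the solution of
\begin{equation}\label{weq}
w'(\sigma)=1-w(\sigma)\Bigl(2-\frac1\sigma\int_0^\sigma w\Bigr),\qquad w(0)=0 .
\end{equation}

\begin{theorem}\label{teo:profile}
Let $a=0$. There is a probability measure $\Phi$ on $(0,\infty)$, determined by
$\int(1-e^{-\sigma x})\Phi(dx)=w(\sigma)$, such that every solution of \eqref{system} satisfies
\[
\sum_kc_k(t)\,\delta_{k/t}\longrightarrow\delta_0+\Phi\qquad\text{weakly on }[0,\infty),
\text{ as }t\to\infty .
\]
For each $\sigma>0$ and all large $t$,
\begin{equation}\label{memory}
\sum_kc_k(t)\bigl(1-e^{-\sigma k/t}\bigr)-w(\sigma)\;\asymp\;
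\frac1{\log^2t}+\sum_k\min\Bigl\{1,\frac kt\Bigr\}c_k(0),
\end{equation}
where $\asymp$ means that the ratio of the two sides stays between positive constants.
\end{theorem}

The two terms of the error in \eqref{memory} have different origins. The first is produced by
the slow saturation of the bulk and is common to all solutions. The second is the memory of the
initial tail. Thus the effect found in \cite{cps} survives when all islands move, but it is
visible only for logarithmic tails. We prove no rates for $a>0$, and the marginal kernels with
$a<0$ or $a>\frac12$ are not treated.

\section{Preliminaries}\label{sec:prelim}

If $a=0$ the kernel is bounded and \eqref{system} is an ordinary differential equation in
$\ell^1$. It has a unique global non-negative solution for each non-negative $c(0)\in\ell^1$. If
$a>0$, a solution is any non-negative $(c_k)$ that satisfies \eqref{system} componentwise and has
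locally bounded mass $M(t):=\sum_kkc_k(t)$. Such solutions are obtained by the usual truncation,
as in \cite{bc}, and we do not need their uniqueness. We write
\[
u_k:=k^{a-1}c_k,\qquad A:=\sum_kk^ac_k,\qquad U:=\sum_ku_k ,
\]
so that $A=N$ when $a=0$. The letter $C$ denotes constants that may depend on the solution.

The identity
\begin{equation}\label{weak}
\frac d{dt}\sum_k\varphi(k)c_k=\sum_k\varphi(k)\alpha_k
+\frac12\sum_{i,j}K_{ij}\bigl(\varphi(i+j)-\varphi(i)-\varphi(j)\bigr)c_ic_j
\end{equation}
holds for bounded $\varphi$ if $a=0$. If $a>0$ it holds for Lipschitz $\varphi$ with
$\varphi(0)=0$. This follows by cutting off $\varphi$ and using dominated convergence, because
$K_{ij}\min\{i,j\}\le C(ij)^a$. For $a>0$ we deduce that $M(t)=M(0)+t$ and
\begin{equation}\label{lip}
\Bigl|\frac d{dt}\sum_k\varphi(k)c_k\Bigr|\le C(1+A^2)\operatorname{Lip}\varphi .
\end{equation}

Two structural facts underlie the proofs.

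(i) \emph{The bulk drives a triangular system.} As in \cite{mp}, introduce the transforms
\[
(F,\;W,\;V)(s,t):=\sum_k(c_k,\;k^ac_k,\;u_k)\,(1-e^{-ks}),\qquad
f(s):=\sum_k\alpha_k(1-e^{-ks}).
\]
Then $s-m_2s^2/2\le f(s)\le s$, and \eqref{weak} gives
\begin{equation}\label{laplace}
\partial_tF=f-WV-\frac\kappa2F^2,\qquad V(s,t)=\int_0^s\bigl(A(t)-W(r,t)\bigr)\,dr .
\end{equation}
If $a=0$ then $F=W$. Hence, once $N(\cdot)$ is known, the equation for $W(s,\cdot)$ involves only
$W(r,\cdot)$ with $r\le s$. In the same way
\begin{equation}\label{triangular}
\dot c_k=\alpha_k+\sum_{i+j=k}\frac{c_ic_j}i-\Bigl(\frac Nk+U\Bigr)c_k,\qquad
\dot N=\bar\alpha-NU
\end{equation}
is lower triangular in $k$. We take from \cite{cps} the plan of expanding the bulk to higher
order and inserting the expansion in the variation of constants formula for the triangular part.

(ii) \emph{The integrated tails are ordered.} In contrast with \cite{cps}, the bulk satisfies no
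closed equation. To control it we use, for $y\ge0$,
\[
Q_y[c]:=\sum_j\varphi_y(j)c_j=\sum_j(j-y)_+u_j,\qquad
\varphi_y(x):=x^{a-1}(x-y)_+,\quad\varphi_y(0):=0 .
\]
Differently weighted tails were used in \cite{fl} to prove uniqueness. The function
$y\mapsto Q_y$ is non-increasing and is affine between integers. Also $Q_0=A$ and
$u_k=Q_{k+1}-2Q_k+Q_{k-1}$.

We now make (ii) precise. For integers $y\ge0$ put
\[
\Gamma_y(x,j):=\bigl(x+j+\kappa\sqrt{xj}\,\bigr)\bigl(\varphi_y(x+j)-\varphi_y(x)-\varphi_y(j)\bigr),
\]
so that $|\Gamma_y(i,j)|\le Cij$ for positive integers $i,j$. For $b\ge0$ let
\[
R_y(c,b):=\sum_k\varphi_y(k)\alpha_k+\frac12\sum_{i,j}\Gamma_y(i,j)u_iu_j-b\sum_j\varphi_y(j)u_j .
\]
Solutions satisfy $\dot Q_y=R_y(c,0)$. The parameter $b$ represents a part of the moment $A$ that
is carried by infinitely large clusters. Finally, let
\[
\theta(r):=\frac{1-(1+r)^{a-1}}{(1-a)r}=\int_0^1(1+r\tau)^{a-2}d\tau ,
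\]
which decreases from $\theta(0)=1$ to $\theta(\infty)=0$.

\begin{lemma}\label{lem:cone}
Let $c,\tilde c\ge0$, $b\ge0$ and $g_j:=j^{a-1}(c_j+\tilde c_j)$, and suppose that
$B:=b+\sum_jjg_j<\infty$. For each integer $y\ge0$,
\begin{equation}\label{difference}
R_y(\tilde c,b)-R_y(c,0)=\frac12\sum_{z\ge0}\gamma_z\bigl(b+Q_z[\tilde c]-Q_z[c]\bigr),
\end{equation}
where the coefficients $\gamma_z$ have the following properties.
\begin{enumerate}
\item[(a)] $|\gamma_z|\le C_yB(1+z)^{a-2}$ and $\sum_z\gamma_z=-\sum_j\varphi_y(j)g_j$.
\item[(b)] $\gamma_z\ge0$ for $z<y$.
\item[(c)] For $z>y$,
\[
\gamma_z\ge a(1-a)\int(1-|x-z|)_+\,x^{a-2}h(x)\,dx,\qquad
h(x):=b+\sum_jjg_j\bigl(1-(1+a)\theta(j/x)\bigr).
\]
\item[(d)] If $a=0$, then $\gamma_z\ge0$ for $z\ne y$, and $\gamma_y\ge-2B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_y$ and $H(x):=\sum_j\Gamma_y(x,j)g_j-b\varphi(x)$, so that $H(0)=0$. Define
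$\gamma_0:=H(1)$ and $\gamma_z:=H(z+1)-2H(z)+H(z-1)$ for $z\ge1$. Then
$H(i)=\sum_z\gamma_z(i-z)_+$ at the integers.

If $a=y=0$, then $H(x)=-b-\sum_j(x+j)g_j$ for $x>0$. Hence $-2B\le\gamma_0\le0$, $\gamma_1=B$ and
$\gamma_z=0$ for $z\ge2$, and (a)--(d) hold. In all other cases $\varphi$ is continuous on
$[0,\infty)$. With $\chi(x):=x\varphi(x)$, which is convex, we have
\begin{align*}
\Gamma_y(x,j)={}&\chi(x+j)-\chi(x)-j\varphi(x)-(x+j)\varphi(j)
+\kappa\sqrt j\,\bigl(G(x)-(x-y)_+\bigr),\\
G(x):={}&\sqrt x\,\bigl(\varphi(x+j)-\varphi(j)\bigr).
\end{align*}
The last term of $\Gamma_y$ is present only if $a=\frac12$, and then $G$ is convex. Indeed, $G$
vanishes for $x+j\le y$, it has an upward corner at $x+j=y$, and for $x+j>y$
\[
4x^{3/2}G''(x)=\frac{(j-y)_+}{j^{1/2}}-\frac{j(j-y)}{(x+j)^{3/2}}+\frac{3xyj}{(x+j)^{5/2}}\ge0 .
\]
So $\Gamma_y(\cdot,j)$ is convex on $[0,y]$. If $y\ge1$ we also have $\Gamma_y(1,j)\ge0$, since
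$\varphi(1)=0$ and $\varphi$ is non-decreasing. This proves (b).

For $x>y$,
\[
\chi''=a(1+a)x^{a-1}+a(1-a)yx^{a-2},\qquad -\varphi''=a(1-a)x^{a-2}+(1-a)(2-a)yx^{a-3}.
\]
Since $(x+j)^{a-2}-x^{a-2}\ge-(2-a)jx^{a-3}$, the terms containing $y$ in
$\chi''(x+j)-\chi''(x)-j\varphi''(x)$ have a non-negative sum. Therefore
\begin{equation}\label{second}
\partial_x^2\Gamma_y(x,j)\ge a(1-a)x^{a-2}\,j\,\bigl(1-(1+a)\theta(j/x)\bigr)\qquad(x>y),
\end{equation}
with equality if $y=\kappa=0$. Together with $-\varphi''\ge a(1-a)x^{a-2}$, this gives (c).

The same formulas give $|\partial_x^2\Gamma_y(x,j)|\le Cjx^{a-2}$ for $x>y$. With
$|H(i)|\le CBi$ this yields the bound in (a). By dominated convergence,
$\sum_z\gamma_z=\lim_iH(i)/i=-\sum_j\varphi(j)g_j$. If $a=0$, the second difference of
$\Gamma_y(\cdot,j)$ at $y$ is at least $-1-j$, and (d) follows.

In all cases, with $\tilde u_i=i^{a-1}\tilde c_i$, the symmetry of $\Gamma_y$ gives
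\[
2R_y(\tilde c,b)-2R_y(c,0)=\sum_i(\tilde u_i-u_i)H(i)-b\sum_j\varphi(j)g_j .
\]
By (a), this is \eqref{difference}.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $a=0$, and let $c$ and $\tilde c$ be solutions with summable sources
$\alpha_k\le\tilde\alpha_k$, not necessarily normalized. If $Q_y[c]\le Q_y[\tilde c]$ for all
integers $y\ge0$ at $t=0$, then the same holds at all $t\ge0$.
\end{proposition}

\begin{proof}
Let $\Delta_y:=Q_y[\tilde c]-Q_y[c]$ and $n(t):=\sup_y(\Delta_y(t))_-$. On a bounded time
interval, let $\Lambda$ be an upper bound for $B$. Apply Lemma~\ref{lem:cone} with $b=0$. The
numbers $\gamma_z+2\Lambda\delta_{zy}$ are non-negative and their sum is at most $2\Lambda$.
Hence $\dot\Delta_y+\Lambda\Delta_y\ge-\Lambda n$ for every $y$. It follows that
$n(t)\le\Lambda\int_0^tn$, and so $n\equiv0$.
\end{proof}

The next consequence uses the scaling device of B\'enilan and Crandall \cite{bec}. We set
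$\Omega(s,t):=\int_0^sW(r,t)\,dr$.

\begin{corollary}\label{cor:monotone}
Let $a=0$, and let $N^0$ be the island density of the solution with $c(0)=0$. Then $N^0$ is
non-decreasing, and every solution satisfies
\[
N\ge N^0,\qquad \dot N\ge-N/t,\qquad \partial_t\Omega\ge-\Omega/t .
\]
\end{corollary}

\begin{proof}
The solution with zero data lies below every other solution, and in particular below its own
time translates. For $\lambda\ge1$, the function $\lambda c(\lambda t)$ is a solution with source
$\lambda^2\alpha$ and data $\lambda c(0)$. Hence $Q_y(t)\le\lambda Q_y(\lambda t)$, that is,
$tQ_y(t)$ is non-decreasing. Now $N=Q_0$ and $\Omega=\sum_k(ks-1+e^{-ks})u_k$. The function
$k\mapsto ks-1+e^{-ks}$ is convex, non-negative and zero at $k=0$. So $\Omega(s,\cdot)$ is a
combination of the $Q_y$ with non-negative coefficients.
\end{proof}

\section{Long time behaviour of the island density}\label{sec:bulk}

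In this section and the next, $a=0$ and $L=\log t$. Define
\[
q:=\frac Vs=N-\frac\Omega s,\qquad
p:=\frac2{s^2}\int_0^sV=\sum_kc_k\,\rho(ks),\qquad
\rho(x):=2\int_0^1(1-\tau)e^{-\tau x}d\tau .
\]
Since $q$ is non-increasing in $s$, we have $0\le q\le p\le N$. The aim of the section is the
following result.

\begin{theorem}\label{teo:bulk}
Every solution satisfies \eqref{Nrate}. Moreover, let $d(\xi):=\min\{\xi,L-\xi\}$. There is $d_0$
such that, uniformly for large $t$ and $d(\xi)\ge d_0$,
\begin{equation}\label{pcot}
p(e^\xi/t,t)=1+\frac\pi L\cot\frac{\pi\xi}L+\Oh\Bigl(\frac{\log d(\xi)}{d(\xi)^2}\Bigr).
\end{equation}
\end{theorem}

Integrating \eqref{laplace} in $s$ and using $W=N-\partial_sV$, we obtain
\begin{equation}\label{Edef}
q^2-Np+1=E:=\Bigl(1-\frac2{s^2}\int_0^sf\Bigr)+\frac{2\,\partial_t\Omega}{s^2},
\end{equation}
where the term in parentheses lies in $[0,m_2s/3]$. Let a prime denote $s\partial_s$. Then
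$p'=2(q-p)\in[-2p,0]$, and \eqref{Edef} becomes
\begin{equation}\label{riccati}
p'\Bigl(p+\frac{p'}4\Bigr)+v^2+D=E,\qquad v:=p-\frac N2,\quad D:=1-\frac{N^2}4 .
\end{equation}

\begin{remark}
For $E=0$, equation \eqref{riccati} has a saddle-node at $N=2$. For small $D>0$, the passage
through the resulting bottleneck takes a length close to $\pi/\sqrt D$ in the variable $\log s$.
The length available, from $s=1/t$ to $s=1$, is $L$. This is the mechanism of the
Brunet--Derrida correction for Fisher--KPP fronts with a cut-off \cite{bd}, which was proved in
\cite{dpk} and approached variationally in \cite{bdep}. Indeed, without its time derivative
\eqref{laplace} reads $V\partial_sV=NV-f(s)$, the phase plane equation of a front of speed $N$.
No result on fronts is used below.
\end{remark}

We prepare the proof with three lemmas.

\begin{lemma}\label{lem:lower}
$N(t)\ge2-\pi^2L^{-2}-CL^{-3}$ for large $t$.
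\end{lemma}

\begin{proof}
By Corollary~\ref{cor:monotone} we may assume that $c(0)=0$, so that $N$ is non-decreasing. We
may also assume that $N(t)\le2$. Put $s=e^\xi/t$ for $0\le\xi\le L$, and let
$\psi(\xi):=\frac L\pi\sin\frac{\pi\xi}L$, so that $0\le\psi\le d(\xi)$. Since
$0\le\Omega(s,\tau)\le2s$ for $\tau\le t$,
\[
\int_{t/2}^t\int_0^LE(s,\tau)\psi^2\,d\xi\,d\tau
\le\frac{m_2t}6\int_0^Le^{\xi-L}(L-\xi)^2d\xi+4t\int_0^Le^{-\xi}\xi^2d\xi\le Ct .
\]
So there is a time $\tau\in[t/2,t]$ at which $\int_0^LE\psi^2\,d\xi\le C$. We work at this time.

By \eqref{riccati}, $(N/2+v)v'+v^2+D\le E$. Multiplying by $\psi^2$ and integrating by parts,
\[
D\int_0^L\psi^2+\int_0^L\bigl[v^2(\psi^2-\psi\psi')-Nv\psi\psi'\bigr]\le C .
\]
Since $|v|\le1$, the bracket is bounded on $[0,2]\cup[L-2,L]$. On $[2,L-2]$ the ratio
$r:=\psi'/\psi$ satisfies $|r|\le1/d(\xi)\le\frac12$. Minimizing over $v$ and using $N\le2$, we
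find that the bracket is at least
\[
-\frac{\psi'^2}{1-r}\ge-\psi'^2\,(1+r+2r^2).
\]
The term $\psi'^2r$ is odd about $L/2$, and $\int_2^{L-2}r^2\le1$. Hence
$DL^3/(2\pi^2)\le L/2+C$. Finally $N(t)\ge N(\tau)=2\sqrt{1-D}$, which gives the claim.
\end{proof}

The upper bound requires information at $s$ of order $1/t$. It comes from the triangular
structure.

\begin{lemma}\label{lem:outer}
Problem \eqref{weq} has a unique global solution, and $0<w(\sigma)\le\sigma/(1+\sigma)$ for
$\sigma>0$. Put $e(\sigma,\tau):=W(\sigma/t,t\tau)-w(\sigma\tau)$. For each $S>0$, and for
$0\le\sigma\le S$, $0\le\tau\le1$,
\begin{align}
e(\sigma,\tau)&\le C_S\Bigl(W(S/t,0)+\int_0^1(2-N(t\tau'))_+\,d\tau'\Bigr),\label{eplus}\\
-e(\sigma,\tau)&\le C_S\Bigl(\frac1t+\int_0^1(N(t\tau')-2)_+\,d\tau'\Bigr).\label{eminus}
\end{align}
\end{lemma}

\begin{proof}
Write $\langle w\rangle(\sigma):=\sigma^{-1}\int_0^\sigma w$. Averaging does not increase the
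supremum norm, so Picard iteration gives a unique maximal solution. It is positive for
$\sigma>0$, because $w'=1$ wherever $w=0$. The function $\bar w:=\sigma/(1+\sigma)$ satisfies
\[
\bar w'-1+\bar w\,(2-\langle\bar w\rangle)
=\frac1{1+\sigma}\Bigl(\log(1+\sigma)-\frac\sigma{1+\sigma}\Bigr)\ge0 .
\]
Hence $(\bar w-w)'\ge-(2-\langle\bar w\rangle)(\bar w-w)+w\langle\bar w-w\rangle$. Gronwall's
lemma, applied to the running maximum of the negative part, gives $w\le\bar w$. So $w$ is global.

By \eqref{laplace} and \eqref{weq},
\begin{equation}\label{eeq}
\partial_\tau e+tV(\sigma/t,t\tau)\,e
=w(\sigma\tau)\Bigl(\bigl(2-N(t\tau)\bigr)\sigma+\int_0^\sigma e(\sigma',\tau)\,d\sigma'\Bigr)
-\bigl(\sigma-tf(\sigma/t)\bigr).
\end{equation}
Here $e(\sigma,0)=W(\sigma/t,0)\ge0$, $V\ge0$, $0\le w\le1$ and
$0\le\sigma-tf(\sigma/t)\le m_2\sigma^2/(2t)$. Solve \eqref{eeq} by variation of constants. The
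integrating factors lie in $(0,1]$. Gronwall's lemma, applied separately to
$\sup_{\sigma\le S}e_+$ and to $\sup_{\sigma\le S}e_-$, gives \eqref{eplus} and \eqref{eminus}.
\end{proof}

By dominated convergence $W(S/t,0)\to0$. Lemma~\ref{lem:lower} and \eqref{eplus} therefore give,
for each $S$,
\begin{equation}\label{below}
W(\sigma/t,t)\le\frac\sigma{1+\sigma}+o(1)\qquad\text{uniformly for }0\le\sigma\le S .
\end{equation}

\begin{lemma}\label{lem:two}
$N(t)\to2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Fix $S$. For large $t$ we have $N>1$, and $\Omega/s<1$ at $s=S/t$ by \eqref{below}. Since
$\Omega/s\to N$ as $s\to\infty$, there is $s>S/t$ at which $\Omega=s$, that is, $q=N-1$. At this
point, \eqref{Edef}, the inequality $q\le p$ and Corollary~\ref{cor:monotone} give
\[
2-N=q^2-Nq+1\ge E\ge-\frac2{st}\ge-\frac2S .
\]
As $S$ is arbitrary, $\limsup N\le2$. Lemma~\ref{lem:lower} completes the proof.
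\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:bulk}]
Fix a large $t$, so that $N$ is close to $2$ and $D$ is close to $0$. Regard $p$ and $v$ as
functions of $\xi=\log(st)$, and put
\[
\ve:=e^{-\xi},\qquad x(\xi):=v(\xi)-14\ve,\qquad\eta:=e^{-9}.
\]

We first check that $x$ crosses the strip $[-\eta,\eta]$. Use $p=N-2s^{-2}\int_0^s\Omega$ at
$s=S/t$, with $S=e^9$. By \eqref{below},
\[
v(9)\ge\frac2{S^2}\int_0^S\log(1+\sigma)\,d\sigma-o(1)\ge\frac{16}S-o(1).
\]
On the other hand $V\le N$, so $p\le2N/s$, and we use this at $s=e^2$. For large $t$ we obtain
\begin{equation}\label{ends}
x(9)>\eta,\qquad x(L+2)<-\eta .
\end{equation}

Next we bound the speed of the crossing. Suppose that $\xi\ge9$ and $|x|\le\eta$, so that
$p\ge N/2+x\ge\frac12$. Put $Y:=x^2+D$. Corollary~\ref{cor:monotone} gives
$E\ge-2N\ve\ge-5\ve$. Hence, by \eqref{riccati},
\[
0\le-p'\Bigl(p+\frac{p'}4\Bigr)\le v^2+D+5\ve\le Y+6\ve .
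\]
Since $p+p'/4\ge p/2\ge\frac14$, we have $|p'|\le4(Y+6\ve)$. Therefore
\[
-pp'\le Y+6\ve+4(Y+6\ve)^2\le Y+8Y^2+7\ve .
\]
Dividing by $p$ and using $x'=p'+14\ve$, we conclude that
\begin{equation}\label{speed}
x'\ge-\Psi(x),\qquad\Psi(x):=\frac{(x^2+D)+8(x^2+D)^2}{N/2+x}.
\end{equation}

If $D\le0$, then $\Psi(x)\le C|x|$ in the strip and $x$ cannot reach $0$. This contradicts
\eqref{ends}. So $D=\omega^2$ with $\omega>0$. Define $\Theta(x):=\int_x^\eta dz/\Psi(z)$ for
$|x|\le\eta$, and extend $\Theta$ by constants outside the strip. We have
$1/\Psi(z)=(N/2+z)/(z^2+\omega^2)+\Oh(1)$. So, with $\arccot$ taking values in $(0,\pi)$,
\begin{equation}\label{Theta}
\Theta(x)=\frac N{2\omega}\arccot\frac x\omega-\frac12\log(x^2+\omega^2)+\Oh(1)\quad(|x|\le\eta),
\qquad\Theta(-\eta)=\frac{N\pi}{2\omega}+\Oh(1).
\end{equation}
By \eqref{speed}, the Lipschitz function $\Theta(x(\xi))$ has derivative at most $1$ on
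$[9,L+2]$. By \eqref{ends} it goes from $0$ to $\Theta(-\eta)$. Hence $N\pi/(2\omega)\le L+C$.
Lemma~\ref{lem:lower} gives the opposite bound $\omega^2\le2-N\le\pi^2L^{-2}+CL^{-3}$. Thus
$\omega=\pi/L+\Oh(L^{-2})$, and \eqref{Nrate} follows.

It remains to prove \eqref{pcot}. We now know that $\Theta(-\eta)=L+\Oh(1)$. The bound on the
derivative, used from both ends of the interval, then forces
\[
\Theta(x(\xi))=\xi+\Oh(1)\qquad(9\le\xi\le L+2).
\]
In particular $|x(\xi)|<\eta$ if $d(\xi)\ge d_0$ and $d_0$ is large. Write
$x(\xi)=\omega\cot(\pi\zeta/L)$ with $0<\zeta<L$. Then $x^2+\omega^2\asymp d(\zeta)^{-2}$, so
$d(\zeta)$ is bounded below and \eqref{Theta} gives $\zeta+\log d(\zeta)=\xi+\Oh(1)$. As
$d(\zeta)\le d(\xi)+|\zeta-\xi|$, it follows that $|\zeta-\xi|\le C\log d(\xi)$. Between $\xi$ and
$\zeta$ the derivative of $\frac\pi L\cot(\pi\,\cdot/L)$ is $\Oh(d(\xi)^{-2})$. Replacing $\omega$
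by $\pi/L$ also costs $\Oh(d(\xi)^{-2})$. Since $p=N/2+x+14e^{-\xi}$, we obtain \eqref{pcot}.
\end{proof}

\section{Rates of convergence of the cluster distribution}\label{sec:rates}

We now insert Theorem~\ref{teo:bulk} in the triangular equations. The following consequences of
Theorems~\ref{teo:rates} and~\ref{teo:profile} indicate what is gained.

\begin{corollary}
Let $a=0$.
\begin{enumerate}
\item[(i)] For monomer deposition,
$c_1(t)=\frac25+\frac{3\pi^2}{25}\log^{-2}t+\Oh(\log^{-3}t)$.
\item[(ii)] $\sum_{j>k}c_j^*\sim1/\log k$ as $k\to\infty$, and $\Phi((0,x])\sim1/\log(1/x)$ as
$x\to0$.
\item[(iii)] If $\sum_{j>k}c_j(0)\asymp\log^{-\mu}k$ with $\mu>0$, then the error in
\eqref{memory} has exact order $(\log t)^{-\min\{\mu,2\}}$.
\end{enumerate}
\end{corollary}

Part (i) follows from $C_1(n)=n/(n^2+1)$, and part (iii) from \eqref{memory}. Part (ii) is
obtained in the course of the two proofs below.

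\begin{proof}[Proof of Theorem~\ref{teo:rates}, and of Theorem~\ref{teo:limit} for $a=0$]
We have already proved \eqref{Nrate}. Put $n(t):=2-\pi^2/\log^2t$ and
$r:=|N-n|+|U-\bar\alpha/n|$. By \eqref{triangular}, $r\le C(|N-n|+|\dot N|)$ for large $t$. By
Corollary~\ref{cor:monotone}, $|\dot N|\le\dot N+2N/t$. So \eqref{Nrate} gives
\begin{equation}\label{rbound}
\int_t^{t+1}r=\Oh(L^{-3}).
\end{equation}
Let $e_k:=c_k-C_k(n(t))$. By \eqref{triangular} and \eqref{recursion},
\[
\dot e_k+\Bigl(\frac Nk+U\Bigr)e_k=\Oh\Bigl(r+|\dot n|+\sum_{i<k}|e_i|\Bigr),
\]
and $N/k+U\ge1/k$ for large $t$. Variation of constants, \eqref{rbound} and induction on $k$ give
$e_k=\Oh(L^{-3})$. This is \eqref{ckrate}.

For \eqref{cot}, note that $\max\{0,1-x/3\}\le\rho(x)\le\min\{1,2/x\}$. Hence
\[
p\Bigl(\frac{d^2}k,t\Bigr)-\frac{2N}{d^2}\le\sum_{j\le k}c_j(t)\le
p\Bigl(\frac1{kd^2},t\Bigr)+\frac N{3d^2}.
\]
The two values of $s$ correspond to $\xi=L-\log k\pm2\log d$. So \eqref{pcot} gives \eqref{cot}
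for large $d$. For bounded $d\ge2$ all terms in \eqref{cot} are bounded, and the estimate is trivial.

Put $c_k^*:=C_k(2)$. Letting $t\to\infty$ in \eqref{cot}, we get
\[
\sum_{j\le k}c_j^*=1-\frac1{\log k}+\Oh\Bigl(\frac{\log\log k}{\log^2k}\Bigr),
\]
and in particular $\sum_jc_j^*=1$. Since $N$ is bounded, $U(t)\to\sum_jc_j^*/j$. This limit equals
$\bar\alpha/2$ by \eqref{rbound}. With these two values, \eqref{recursion} at $n=2$ is \eqref{sink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:profile}]
Fix $\sigma>0$ and let $T(t):=\sum_k\min\{1,k/t\}c_k(0)$, so that $W(\sigma/t,0)\asymp T(t)$. The
left-hand side of \eqref{memory} is $e(\sigma,1)$. Splitting the integral in \eqref{eplus} at
$\tau'=t^{-1/2}$ and using \eqref{Nrate}, we get $e(\sigma,1)\le C(T(t)+L^{-2})$.

For the lower bound, note that $N<2$ after a finite time. So \eqref{eminus} gives $e\ge-C/t$ on
$[0,\sigma]\times[0,1]$. Also $tV(\sigma/t,\cdot)\le\sigma\sup N$, so the integrating factors of
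\eqref{eeq} are bounded below by a constant $c_0>0$. Therefore
\[
e(\sigma,1)\ge c_0W(\sigma/t,0)+c_0\sigma\int_{1/2}^1w(\sigma\tau)\bigl(2-N(t\tau)\bigr)d\tau-\frac Ct .
\]
By \eqref{Nrate} this is at least a positive multiple of $T(t)+L^{-2}$, which proves \eqref{memory}.

The Laplace transform of $\sum_kc_k(t)\delta_{k/t}$ is $N(t)-W(\sigma/t,t)$. It converges to
$2-w(\sigma)$ for every $\sigma\ge0$, and this limit is continuous at $0$. So the measures converge
weakly to a measure $\nu$ of mass $2$ on $[0,\infty)$. Take $k=xt$ in \eqref{cot} and let
$t\to\infty$. At the continuity points of $\nu$ we find
$\nu([0,x])=1+(1+o(1))/\log(1/x)$ as $x\to0$. Thus $\nu=\delta_0+\Phi$, with $\Phi$ as stated.
\end{proof}

\section{Convergence for the kernels with $a>0$}\label{sec:positive}

In this section $0<a\le\frac12$, and we finish the proof of Theorem~\ref{teo:limit}. The
coefficients in Lemma~\ref{lem:cone}(c) may now be negative, so the comparison principle is no
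longer available. Instead we compare with a single stationary barrier, and show that the negative
coefficients are outweighed whenever the solution touches it.

\begin{lemma}\label{lem:stationary}
Equation \eqref{sink} has a non-negative solution with $\sum_kk^ac_k^*=1$. It has unbounded
support and satisfies $R_y(c^*,1)=0$ for all integers $y\ge0$.
\end{lemma}

\begin{proof}
Consider the system in $c_1,\dots,c_n$ whose vector field is the right-hand side of \eqref{sink},
with the loss sum restricted to $j\le n$. It preserves non-negativity, and
\[
\frac d{dt}\sum_kkc_k\le1-\sum_kk^ac_k\le1-n^{a-1}\sum_kkc_k .
\]
So the compact convex set $\{c\ge0:\sum_kkc_k\le n^{1-a}\}$ is invariant. By Brouwer's theorem it
contains an equilibrium $c^{(n)}$, and $\sum_kk^ac_k^{(n)}\le1$.

Along a subsequence, $c^{(n)}_k\to c_k^*$ for each $k$ and $\sum_kk^ac^{(n)}_k\to P'\le1$. Put
$P:=\sum_kk^ac_k^*\le P'$. Since $K_{kj}/j^a\to k^{a-1}$ as $j\to\infty$, the limit solves
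\eqref{sink} with the last term multiplied by $b:=1+P'-P$. Note that $b+P\le2$.

As for \eqref{weak}, this equation can be summed against any Lipschitz $\varphi$ with
$\varphi(0)=0$. The choice $\varphi(k)=1-e^{-ks}$ gives $f=(b+W)V+\frac\kappa2F^2$, where the
transforms are those of $c^*$. As $s\to0$ we have $W\to0$, $V/s\to P$ and $F=o(s^a)$. Hence $bP=1$.
Together with $b+P\le2$, this forces $b=P=1$. The choice $\varphi=\varphi_y$ gives $R_y(c^*,1)=0$.
Finally, $c^*\ne0$, and $c_k^*>0$ implies $c_{2k}^*>0$.
\end{proof}

The next lemma shows that an upper bound for $A$ forces a definite part of $A$ to move to large
sizes. We write $Q_x(t)$ for $Q_x[c(t)]$.

\begin{lemma}\label{lem:escape}
Suppose that $A(t)\le\bar A$ for all large $t$, where $\bar A\ge2$. Let $b_-$ be the smaller root of
$b(\bar A-b)=1$. Then $\liminf_{t\to\infty}Q_x(t)\ge b_-$ for every $x\ge0$.
\end{lemma}

\begin{proof}
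For $r>0$ we have $(1-e^{-r})/r-e^{-r}\le(1-e^{-r})\min\{1,1/r\}\le(1-e^{-r})r^{-a}$. Hence
$V/s\le A-W+s^{-a}F$, and \eqref{laplace} gives, for large times,
\begin{equation}\label{Fineq}
\partial_tF\ge f-sW\bigl(\bar A-W+s^{-a}F\bigr)-\frac\kappa2F^2 .
\end{equation}
By \eqref{lip}, also $|\partial_tF|\le Cs$ and $|\partial_tW|\le Cs^{1-a}$.

Fix $s_0>0$ and $\delta\in(0,1)$, and let $t$ be large. We have
$\int_0^\infty F(s,t)s^{-1-a}ds=C_aA(t)\le C$. So there is $s\in[s_0e^{-C/\delta^2},s_0]$ with
$F(s,t)\le\delta^2s^a$. The number $\ell:=\delta s^{a-1}$ is bounded independently of $t$. Put
$W_0:=W(s,t)$. On the time interval $[t-\ell,t]$ we have $W(s,\cdot)=W_0+\Oh(\delta)$ and
$F(s,\cdot)=\Oh(\delta)s^a$. Integrate \eqref{Fineq} over this interval, recalling that $2a=1$ if
$\kappa>0$. This gives
\[
\delta^2s^a\ge F(s,t)-F(s,t-\ell)\ge\delta s^a\Bigl(\frac{f(s)}s-W_0(\bar A-W_0)-C\delta\Bigr).
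\]
Thus $W_0(\bar A-W_0)\ge1-C(s_0+\delta)$, with $C$ independent of $s_0$ and $\delta$.

Finally, $(1-x/j)_+\ge1-e^{-js}-\sqrt{xs}$ for all $j$, as one sees by treating
$j\le\sqrt{x/s}$ and $j>\sqrt{x/s}$ separately. So $Q_x(t)\ge W_0-\bar A\sqrt{xs_0}$. Let
$t\to\infty$, and then let $s_0,\delta\to0$.
\end{proof}

Our barrier is $Q_y^*:=1+Q_y[c^*]$. It decreases from $Q_0^*=2$ to $1$.

\begin{lemma}\label{lem:barrier}
For all sufficiently large $t$, we have $Q_y(t)\le Q_y^*$ for every $y\ge0$.
\end{lemma}

\begin{proof}
Let $\beta(t):=\sup_y(Q_y(t)-Q_y^*)$, the supremum being over the integers. Then $A\le2+\beta$. We
also have
\begin{equation}\label{masstail}
Q_x(t)\le M(t)x^{a-1}.
\end{equation}
So, near any time at which $\beta\ge0$, the function $\beta$ is the maximum of finitely many $C^1$
functions. Its right derivative equals $\dot Q_y$ for some maximizer $y$.

At such a time put $\Delta(x):=Q_x^*+\beta-Q_x$. This function is non-negative, is affine between
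integers, and vanishes at $y$. We have $R_y(c^*,1+\beta)\le R_y(c^*,1)=0$. So Lemma~\ref{lem:cone},
with $\tilde c=c^*$ and $b=1+\beta$, gives
\begin{equation}\label{touch}
\dot Q_y\le-\frac{a(1-a)}2\,I,\qquad I:=\int_y^\infty x^{a-2}h_1(x)\Delta(x)\,dx .
\end{equation}
Here we have used $\sum_jj^ac_j^*=1$ to bound $h$ from below by
\begin{equation}\label{hone}
h_1(x):=1+\beta-a+\sum_jj^ac_j\bigl(1-(1+a)\theta(j/x)\bigr).
\end{equation}
The function $h_1$ is non-increasing. Since $\int^\infty dt/M(t)=\infty$, it is enough to show that
$M(t)I$ is bounded below by a positive constant at all large times at which $\beta\ge0$. We do
this in two stages.

\emph{First stage: $\beta\ge1.1$.} Here $h_1\ge1+\beta-a-aA\ge(\beta-1)/2\ge\frac1{20}$. Define $X$
by $X^{1-a}=M(t)$. By \eqref{masstail}, $y<X$ and $\Delta\ge1$ on $[X,\infty)$. Hence
$M(t)I\ge\frac1{20}$. It follows that $\beta\le1.1$, and so $A\le3.1$, for all large $t$.
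Lemma~\ref{lem:escape} now gives
\begin{equation}\label{crude}
\liminf_{t\to\infty}Q_x(t)>0.36\qquad\text{for every }x .
\end{equation}

\emph{Second stage: $0\le\beta\le1.1$.} Suppose that there are times $t_n\to\infty$, with values
$\beta_n\in[0,1.1]$ and maximizers $y_n$, such that $\limsup M(t_n)I_n\le0$. Choose $X_n$ with
$Q_{X_n}(t_n)=0.35$. Then $X_n\to\infty$ by \eqref{crude}, and $0.35\,X_n^{1-a}\le M(t_n)$ by
\eqref{masstail}. We shall reach a contradiction by showing that $\liminf X_n^{1-a}I_n>0$ along a
subsequence.

Pass to a subsequence along which $\beta_n\to\beta$ and
\[
\sum_jj^ac_j(t_n)\,\delta_{j/X_n}\longrightarrow P\delta_0+\nu\qquad\text{weakly on }[0,\infty].
\]
Here $\nu$ is a measure on $(0,\infty]$, and we call its mass $b$. For each $x>0$,
\begin{align*}
Q_{X_nx}(t_n)&\to Q_\infty(x):=\int(1-x/z)_+\,\nu(dz),\qquad\qquad Q^*_{X_nx}\to1,\\
h_1(X_nx)&\to h_\infty(x):=1+\beta-a-aP+\int\bigl(1-(1+a)\theta(z/x)\bigr)\nu(dz).
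\end{align*}
We have $Q_\infty(1)=0.35$ and $Q_\infty\le1+\beta$. Hence $0.35\le b\le1+\beta$, and also
$P+b\le2+\beta$. Since $a\le\frac12$,
\[
h_\infty(0+)=1+\beta-a-aP+b\ge\tfrac12(\beta+3b-1)>0 .
\]
Moreover $y_n/X_n\to0$. Otherwise $Q_\infty(x)\ge1+\beta\ge b$ for some $x>0$. Then $\nu$ would be
concentrated at $\infty$ and $Q_\infty\equiv b\ge1$, which is false.

Choose $x_0>0$ with $h_\infty(x_0)>0$. For large $n$, $h_1(X_n\,\cdot)$ is positive on $(0,x_0]$.
Fatou's lemma on $(0,x_0)$ and dominated convergence on $(x_0,\infty)$ give
\[
\liminf X_n^{1-a}I_n\ge I_\infty:=\int_0^\infty x^{a-2}h_\infty(x)\bigl(1+\beta-Q_\infty(x)\bigr)dx .
\]
If $x^{a-2}(1+\beta-Q_\infty)$ is not integrable at $0$, then $I_\infty=+\infty$ and we are done.
Otherwise $b=1+\beta\ge1$ and $P\le1$. In that case
\[
1+\beta-Q_\infty(x)=\int\min\{1,x/z'\}\,\nu(dz'),\qquad
h_\infty(x)\ge\int\bigl(2-2a-(1+a)\theta(z/x)\bigr)\nu(dz).
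\]
By Fubini's theorem, $a(1-a)I_\infty\ge\iint k\,d\nu\,d\nu$, where
\[
k(z,z'):=a(1-a)\int_0^\infty x^{a-2}\bigl(2-2a-(1+a)\theta(z/x)\bigr)\min\{1,x/z'\}\,dx .
\]

To compute $k$ for finite $z,z'$, put $G(x):=(x+z)((x+z)^a-x^a-z^a)$. By the equality case of
\eqref{second}, $G''(x)=a(1-a)x^{a-2}z(1-(1+a)\theta(z/x))$. Integration by parts gives
$\int_0^\infty G''\min\{x,z'\}\,dx=-z'z^a-G(z')$. Also
$a(1-a)\int_0^\infty x^{a-2}\min\{1,x/z'\}\,dx=z'^{\,a-1}$. Therefore
\[
\frac{k(z,z')+k(z',z)}2=\frac{(z+z')\bigl(z^a+z'^{\,a}-(z+z')^a\bigr)-a\,(z^az'+z'^{\,a}z)}{zz'} .
\]
By homogeneity we may take $z+z'=1$. Then strict concavity gives
$z^a-z=z^a(1-z^{1-a})>(1-a)z^az'$, and likewise with $z$ and $z'$ exchanged. So the numerator
exceeds $(1-2a)(z^az'+z'^{\,a}z)\ge0$.

If $z=\infty$ and $z'<\infty$, the symmetrized kernel equals $(1-a)z'^{\,a-1}>0$. If
$z=z'=\infty$, it is zero. Since $\nu$ is not concentrated at $\infty$, we conclude that
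$I_\infty>0$. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:limit} for $a>0$]
Put $\Delta_z(t):=Q_z^*-Q_z(t)$. By Lemma~\ref{lem:barrier}, $\Delta_z\ge0$ and $A\le2$ for large
$t$. Lemma~\ref{lem:escape}, with $\bar A=2$, gives $\liminf Q_z(t)\ge1$ for every $z$. Hence
$\delta_z:=\limsup_{t\to\infty}\Delta_z(t)$ satisfies $0\le\delta_z\le Q_z^*-1$, and so
$\delta_z\to0$ as $z\to\infty$.

Suppose that $\delta:=\max_z\delta_z=\delta_y$ is positive, the maximum being over the integers.
Since $\Delta_y$ is bounded and $C^1$, there are times $t_n\to\infty$ with
$\Delta_y(t_n)\to\delta$ and $\dot\Delta_y(t_n)\to0$. By Lemma~\ref{lem:cone}, with
$\tilde c=c^*$ and $b=1$,
\begin{equation}\label{last}
2\dot\Delta_y=\delta\sum_z\gamma_z+\sum_z\gamma_z(\Delta_z-\delta)
\le-\delta\sum_j\varphi_y(j)j^{a-1}c_j^*+\sum_z\gamma_z(\Delta_z-\delta).
\end{equation}
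The first term on the right is a negative constant, because $c^*$ has unbounded support.

For every $J$ we have $\liminf\sum_{j>J}j^ac_j\ge\liminf Q_J\ge1$. So \eqref{hone}, with $\beta=0$,
gives for each fixed $x$
\[
\liminf_{t\to\infty}h(x)\ge1-a-2a+(1+a)=2-2a>0 .
\]
Since $h$ is non-increasing, parts (b) and (c) of Lemma~\ref{lem:cone} show that, for each
$z\ne y$, $\gamma_z\ge0$ at all large times. Thus every term of the last sum in \eqref{last} has
upper limit at most $0$ along $t_n$. By Lemma~\ref{lem:cone}(a) these terms are dominated by a
summable sequence. Hence $\limsup\dot\Delta_y(t_n)<0$, a contradiction.

We have shown that $Q_z(t)\to Q_z^*$ for every integer $z\ge0$. The case $z=0$ gives $A(t)\to2$,
and second differences give $c_k(t)\to c_k^*$.
\end{proof}

\begin{remark}
If $\kappa=0$, equation \eqref{sink} does not depend on $a$ when it is written in the variables
$k^{a-1}c_k^*$. So $k^{-a}C_k(2)$ has all the properties in Lemma~\ref{lem:stationary} and can serve
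as the barrier. The limit in Theorem~\ref{teo:limit} is then given explicitly by
$c_k^*=k^{-a}C_k(2)$, and $\sum_{j>k}j^ac_j^*\sim1/\log k$.
\end{remark}

\end{document}
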